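# One derivative and one division: generators of automorphisms of the positive semidefinite cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a linear map on the real symmetric matrices. Its exponentials $e^{tL}$ map the positive semidefinite cone onto itself if and only if $L(X)=AX+XA^{T}$ for some matrix $A$. This is the theorem by which Pigorsch and Stelzer identify the non-degenerate drifts of positive semidefinite Ornstein–Uhlenbeck type processes. We prove it in a few lines from first principles. Differentiating a $2\times2$ principal minor gives one polynomial identity. That identity both produces $A$ and shows that $A$ represents $L$.

## 1. The theorem

Let $\mathbb S_d$ be the space of real symmetric $d\times d$ matrices, and let $\mathbb S_d^+$ be the cone of positive semidefinite ones. We write $e_1,\dots,e_d$ for the standard basis of $\mathbb R^d$.

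**Theorem.** *Let $d\ge1$ and let $L:\mathbb S_d\to\mathbb S_d$ be linear. The following are equivalent.*

* **(a)** *There is $\varepsilon>0$ such that $e^{tL}(\mathbb S_d^+)=\mathbb S_d^+$ for $0\le t<\varepsilon$.*
* **(b)** *There is $A\in M_d(\mathbb R)$ such that $L(X)=AX+XA^T$ for all $X\in\mathbb S_d$.*
* **(c)** *$e^{tL}(\mathbb S_d^+)=\mathbb S_d^+$ for all $t\in\mathbb R$.*

This is the whole of Theorem 3.3 of Pigorsch and Stelzer [PS]. Their part (ii) is (a)⇒(c). Their part (i) says that (b) is equivalent to $e^{tL}(\mathbb S_d^+)=\mathbb S_d^+$ for all $t\ge0$, a condition that lies between (c) and (a). The substantial implication is (a)⇒(b).

## 2. Previous proofs and what is new

The characterisation goes back at least to Damm [D]. I know of four routes to it.

**Classification of automorphisms.** Pigorsch and Stelzer start from Schneider's theorem [S] that every linear map of $\mathbb S_d^+$ onto itself is a congruence. This gives $e^{tL}X=D(t)XD(t)^T$. They show by entrywise formulas that $D(t)$ can be chosen differentiable, and then differentiate it [PS, Lemma 3.2]. Lie theory can replace these formulas, but the classification is still needed. The short proof of the classification in [F] uses projective algebraic geometry.

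**Direct matrix computation.** By the criterion of Schneider and Vidyasagar [SV], condition (c) is equivalent to

$$\operatorname{tr}(L(X)Y)=0\quad\text{for all }X,Y\in\mathbb S_d^+\text{ with }\operatorname{tr}(XY)=0. \tag{$*$}$$

Damm's proof [D] is elementary. As I recall it (I have not rechecked the printed text), it first uses $(*)$ to determine the shape of each $L(e_je_j^T)$ and assembles a candidate $A$. A second computation, with further test matrices, verifies the formula on the matrices $e_je_k^T+e_ke_j^T$.

**Jordan algebras.** Kuzma, Omladič, Šivic and Teichmann [KOST, Corollary 15] give a proof that they describe as shorter than Damm's; see also [TG]. It uses the Cartan decomposition of the Lie algebra of a symmetric cone and the identification of its two summands with multiplications and derivations. It also uses Jacobson's theorem that the derivations of a simple Euclidean Jordan algebra are inner.

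**Real algebraic geometry.** Another route can be read from Klep, Šivic and Zalar [KSZ, §2.2]. By $(*)$, the biquadratic form $y^TL(xx^T)y$ vanishes on the quadric $y^Tx=0$. For $d\ge2$ the polynomial $y^Tx$ is irreducible and changes sign, so it generates a real radical ideal [BCR, Theorem 4.5.1]. It therefore divides the biquadratic form, and the quotient gives $A$.

**What is new.** The contribution is the proof of (a)⇒(b) in Section 3, which to my knowledge has not appeared before. It is simpler in three specific ways.

1. It uses no classification of automorphisms, Lie theory, Jordan theory, Nullstellensatz or duality of cones. Its tools are the Cauchy–Schwarz inequality, the vanishing of a derivative at an interior minimum, and division of a polynomial by a variable.
2. The construction and the verification of $A$ come from the same three-term identity. There are no test matrices to choose, and the off-diagonal entries follow by cancelling a common factor.
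3. It uses only $2\times2$ principal minors. It therefore works under a weaker hypothesis, stated in Section 4.

Two ingredients have precedents. Differentiating at a boundary point is the idea behind the easy direction of [SV]. Encoding $L$ by the polynomial map $x\mapsto L(xx^T)$ is standard; see [C] and [KSZ]. In that language, identity (1) below says that $y^TL(xx^T)y=0$ for $y=x_je_i-x_ie_j$. These vectors, with $j=i+1$, also occur in a parametrisation in [KSZ]. The new step is to read (b) directly off (1).

## 3. The proof

**(a)⇒(b).** If $d=1$, take $A=L(1)/2$. Let $d\ge2$, and write

$$q_{ij}(x)=\big(L(xx^T)\big)_{ij},\qquad x\in\mathbb R^d .$$

Since $L$ is linear, each $q_{ij}$ is a quadratic form in $x_1,\dots,x_d$.

*Differentiate.* Since $e^{-tL}$ is the inverse of $e^{tL}$, the equality in (a) holds for all $|t|<\varepsilon$. Fix $x$. For these $t$ the matrix $Y(t)=e^{tL}(xx^T)$ is positive semidefinite, so by Cauchy–Schwarz

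$$Y_{ii}(t)\,Y_{jj}(t)-Y_{ij}(t)^2\ge0 .$$

The left side vanishes at $t=0$, so its derivative vanishes there too. As $Y(0)=xx^T$ and $Y'(0)=L(xx^T)$, this says

$$x_j^2\,q_{ii}+x_i^2\,q_{jj}=2x_ix_j\,q_{ij}\qquad\text{for all }i,j. \tag{1}$$

Since $x$ was arbitrary, (1) is an identity of polynomials.

*Divide.* Given $i$, choose $j\ne i$. By (1), $x_i$ divides $x_j^2q_{ii}$, so every monomial of $q_{ii}$ contains $x_i$. Thus $q_{ii}=2x_ia_i$ for a linear form $a_i$. Now substitute these expressions into (1), for arbitrary $i,j$, and cancel $2x_ix_j$:

$$q_{ij}=a_ix_j+x_ia_j .$$

Let $A$ be the matrix with $(Ax)_i=a_i(x)$. The last display reads

$$L(xx^T)=A\,xx^T+xx^TA^T .$$

The matrices $xx^T$ span $\mathbb S_d$ (take $x=e_i$ and $x=e_i+e_j$), so (b) follows.

**(b)⇒(c).** Both $e^{tL}X$ and $e^{tA}X(e^{tA})^T$ solve the linear differential equation $Y'=AY+YA^T$ with $Y(0)=X$, so they are equal. Congruence by the invertible matrix $e^{tA}$ maps $\mathbb S_d^+$ onto itself.

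**(c)⇒(a)** is immediate. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### The related statements of Pigorsch and Stelzer

*Uniqueness of $A$.* If (b) holds, then $q_{ii}=2x_i(Ax)_i$. This determines the $i$th row of $A$ for each $i$.

*Positive definite matrices.* The positive definite cone is the interior of $\mathbb S_d^+$, and $\mathbb S_d^+$ is its closure. The homeomorphism $e^{tL}$ therefore maps one cone onto itself exactly when it maps the other onto itself. So the theorem holds for either cone.

*Their Lemma 3.2.* Suppose that $e^{tL}X=D(t)XD(t)^T$ for all $X\in\mathbb S_d$ and $0\le t<\varepsilon$, with no regularity assumed of $D$. The identity matrix lies in the range of $e^{tL}$, so $D(t)$ is invertible. Hence (a) holds, and the theorem gives (b) together with the smooth choice $\widetilde D(t)=e^{tA}$. The technical lemma of [PS] is thus a consequence of the theorem.

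### A weaker hypothesis suffices

Put

$$\mathcal P=\{X\in\mathbb S_d:\ X_{ij}^2\le X_{ii}X_{jj}\text{ for all }i,j\}.$$

For a covariance matrix with positive diagonal, these inequalities say only that each correlation lies in $[-1,1]$.

**Proposition.** *Let $L:\mathbb S_d\to\mathbb S_d$ be linear, and let $U\subseteq\mathbb R^d$ be nonempty and open. Suppose that for each $x\in U$ there is $\varepsilon_x>0$ such that $e^{tL}(xx^T)\in\mathcal P$ for $|t|<\varepsilon_x$. Then $L$ has the form (b).*

*Proof.* The case $d=1$ is trivial. For $d\ge2$, differentiation gives (1) for every $x\in U$. A polynomial that vanishes on a nonempty open set is zero, so (1) is again an identity of polynomials. The division step is unchanged. ∎

In particular, let $K\subseteq\mathcal P$ be any set containing $\{xx^T:x\in U\}$. If $e^{tL}(K)=K$ for $0\le t<\varepsilon$, then $L$ has the form (b). The set $K$ need not be closed or convex. Examples include the doubly nonnegative cone and the completely positive cone, both of which occur in [PS, §5.1]. For completely positive cones the conclusion is known [GST].

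### Scope

The theorem of [PS] concerns real matrices, and so does this proof. The arguments of [D] and [KOST] also cover complex Hermitian matrices, where $2\times2$ principal minors do not suffice. To see this, multiply the $(1,2)$ and $(2,1)$ entries of a $3\times3$ Hermitian matrix by $e^{\mathrm it}$ and $e^{-\mathrm it}$. This flow preserves every $2\times2$ principal minor. It sends the all-ones matrix to a matrix of determinant $2\cos t-2$, which is negative for small $t\ne0$.

## References

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[C] M.-D. Choi, Positive semidefinite biquadratic forms, *Linear Algebra Appl.* 12 (1975), 95–100.

[D] T. Damm, Positive groups on $\mathcal H^n$ are completely positive, *Linear Algebra Appl.* 393 (2004), 127–137.

[F] Symmetries of the positive semidefinite cone, *Forum Math.* (2014), doi:10.1515/form.2011.171.

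[GST] M. S. Gowda, R. Sznajder and J. Tao, The automorphism group of a completely positive cone and its Lie algebra, *Linear Algebra Appl.* 438 (2013), 3862–3871.

[KOST] B. Kuzma, M. Omladič, K. Šivic and J. Teichmann, Exotic one-parameter semigroups of endomorphisms of a symmetric cone, *Linear Algebra Appl.* 477 (2015), 42–75; arXiv:1408.2967.

[KSZ] I. Klep, K. Šivic and A. Zalar, Cross-positive linear maps, positive polynomials and sums of squares, arXiv:2401.17425.

[PS] C. Pigorsch and R. Stelzer, On the definition, stationary distribution and second order structure of positive semidefinite Ornstein–Uhlenbeck type processes, *Bernoulli* 15 (2009), 754–773.

[S] H. Schneider, Positive operators and an inertia theorem, *Numer. Math.* 7 (1965), 11–17.

[SV] H. Schneider and M. Vidyasagar, Cross-positive matrices, *SIAM J. Numer. Anal.* 7 (1970), 508–519.

[TG] J. Tao and M. S. Gowda, A representation theorem for Lyapunov-like transformations on Euclidean Jordan algebras, *Int. Game Theory Rev.* 15 (2013).
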